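\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\inter}{int}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Hsep}{H_{\rm sep}}
\newcommand{\csep}{c_{\rm sep}}

\title{On contact graphs of totally separable domains: a short proof
\footnote{Mathematics Subject Classification: (Primary) 05C10, 52C15, (Secondary) 05B40, 46B20.}}
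\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bezdek, Khan and Oliwa proved that the separable Hadwiger number of a smooth convex domain is $4$, and that the largest contact number of a totally separable packing of $n$ translates of a smooth strictly convex domain is $\lfloor 2n-2\sqrt{n}\rfloor$. We derive both statements from one observation: in the coordinates given by an Auerbach basis, a member of the packing has at most one neighbour in each of the four half-open quadrants. The contact graph therefore splits into two families of monotone paths, which can be counted like the rows and columns of a grid. The proof is self-contained and does not need strict convexity. It uses no angle measure, approximation, Euler formula or induction.
\end{abstract}

\section{Introduction}\label{sec:intro}

We work in the Euclidean plane $\E^2$, with origin $\oo$ and standard basis $\e_1,\e_2$. A {\it convex domain} is a compact convex set $\K\subseteq\E^2$ whose interior $\inter\K$ is nonempty. It is {\it smooth} if exactly one supporting line passes through each boundary point, and {\it strictly convex} if its boundary contains no segment. We put $\K-\K=\{\p-\q:\p,\q\in\K\}$, so that $\x+\K$ meets $\y+\K$ precisely when $\y-\x\in\K-\K$.

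A family of translates of $\K$ with pairwise disjoint interiors is a {\it packing}, and two members that meet are said to {\it touch}. The touching pairs are the edges of the {\it contact graph}, and their number is the {\it contact number} of the packing. Harborth \cite{Har} found the largest contact number of $n$ congruent circular disks, and Brass \cite{Br} did so for $n$ translates of an arbitrary convex domain.

A line {\it separates} two domains if they lie in different closed half-planes bounded by it. Following G.~Fejes T\'oth and L.~Fejes T\'oth \cite{FT}, we call a packing {\it totally separable} if every pair of members is separated by some line that misses the interiors of all members. The {\it separable Hadwiger number} $\Hsep(\K)$ is the largest vertex degree that occurs in the contact graph of a totally separable packing of translates of $\K$. The {\it maximum separable contact number} $\csep(\K,n,2)$ is the largest contact number of such a packing with $n$ members.

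The purpose of this note is to give a short proof of the following theorem.

\begin{theorem}\label{main}
Let $\K$ be a smooth convex domain in $\E^2$. Then
\begin{itemize}
\item[(A)] $\Hsep(\K)=4$;
\item[(B)] $\csep(\K,n,2)=\lfloor 2n-2\sqrt{n}\rfloor$ for every $n\ge2$.
\end{itemize}
\end{theorem}

The statement is known. Bezdek, Szalkai and Szalkai \cite{BSS} obtained (B) for circular disks by Harborth's method, an induction that removes the boundary polygon of the contact graph and uses its angle sum together with Euler's formula. Bezdek, Khan and Oliwa \cite{BKO} proved (A), and proved (B) when $\K$ is also strictly convex. They run the induction for domains that carry a special angle measure, and then approximate. Nasz\'odi and Swanepoel \cite{NS} determined both quantities for all convex domains. They avoid approximation by constructing a different angle measure, and they close a gap in the induction, on which their proof is still based. Their classification of the non-smooth domains is not reproved here.

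Our argument replaces the angle measures and the induction by a colouring of the edges with two colours according to their direction. We prove part (A) in section \ref{sec:hadwiger}, through a lemma on quadrants, and deduce part (B) from the same lemma in section \ref{sec:contact}. No result from the literature is assumed. The sources of the ideas we borrow are given where they are used. Throughout, $z_1,z_2$ denote the coordinates of a vector $\z$.

\section{Separable Hadwiger numbers}\label{sec:hadwiger}

Invertible affine maps preserve smoothness, total separability and contact graphs, so we are free to choose coordinates.

\begin{definition}
A convex domain $\K$ is in {\em standard position} if $\K\subseteq[0,1]^2$ and $\e_1,\e_2\in\K-\K$.
\end{definition}

In other words, $\K$ lies in the unit square and has a horizontal and a vertical chord of length $1$. The next proof is the classical construction of an Auerbach basis (see \cite{Ta}), applied to $\K-\K$.

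\begin{lemma}\label{position}
Every convex domain $\K$ has an affine image in standard position.
\end{lemma}

\begin{proof}
Choose $\aaa,\bb\in\K-\K$ with $|\det(\aaa,\bb)|$ maximal. The maximum is positive, so after a linear map we may assume that $\aaa=\e_1$ and $\bb=\e_2$. Every $\z\in\K-\K$ then satisfies $|z_1|=|\det(\z,\e_2)|\le1$ and $|z_2|=|\det(\e_1,\z)|\le1$. Hence a translate of $\K$ lies in $[0,1]^2$.
\end{proof}

Standard position gives the following packing, which is also the source of the lower bounds in \cite{BKO}.

\begin{remark}\label{grid}
If $\K$ is in standard position, then $\{\z+\K:\z\in\Z^2\}$ is a totally separable packing, because its members lie in distinct cells of the square grid and any two cells are separated by a grid line. Since $\e_i\in\K-\K$, the member $\z+\K$ touches $\z\pm\e_i+\K$ for $i=1,2$.
\end{remark}

\begin{definition}
The {\em quadrants} are the four sets
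\[
Q_1=\{\z: z_1>0,\ z_2\ge0\},\qquad Q_2=\{\z: z_1\le0,\ z_2>0\},\qquad -Q_1,\qquad -Q_2.
\]
\end{definition}

The quadrants partition $\E^2\setminus\{\oo\}$, and each of them is closed under addition. All the geometry that we need is in the next lemma. The inequality $f(\vv)\le0$ in its proof is the cap condition of \cite{BKO}, in the linear form used by Bezdek and Nasz\'odi \cite{BN}.

\begin{lemma}\label{quadrant}
Let $\K$ be a smooth convex domain in standard position. Suppose that $\K$, $\uu+\K$ and $\vv+\K$ are three distinct members of a totally separable packing, and that the last two touch $\K$. Then $\uu$ and $\vv$ lie in different quadrants.
\end{lemma}

\begin{proof}
A quarter turn of the unit square preserves standard position and permutes the quadrants cyclically, so it is enough to rule out $\uu,\vv\in Q_1$. Assume that this happens. As $\uu,\vv\in\K-\K$, all their coordinates are at most $1$.

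Take a line $L$ that separates $\uu+\K$ from $\vv+\K$ and misses $\inter\K$. Then $\K$ lies on one side of $L$. Exchanging $\uu$ and $\vv$ if necessary, we may assume that $L$ separates $\uu+\K$ from both $\K$ and $\vv+\K$.

\medskip
\noindent Case I: $u_2>0$ and $v_2>0$.
\medskip

Write $L=\{\z:f(\z)=t\}$, where $f(\z)=\alpha z_1+\beta z_2$ is nonzero, $f\ge t$ on $\uu+\K$, and $f\le t$ on $\K$ and on $\vv+\K$. A common point $\p$ of $\K$ and $\uu+\K$ satisfies $f(\p)=t$. Since $\vv+\p\in\vv+\K$, we get
\begin{equation}\label{eq:negative}
f(\vv)\le0.
\end{equation}
For all $\aaa,\bb\in\K$ we have $f(\aaa)\le t\le f(\uu+\bb)$, so $f\le f(\uu)$ on $\K-\K$. This set is a neighbourhood of $\oo$, so $f(\uu)>0$, and we rescale $f$ to make $f(\uu)=1$. Now $\e_1,\e_2\in\K-\K$ gives $\alpha,\beta\le1$. As $0<u_1,u_2\le1$, it follows that
\[
\alpha u_1=1-\beta u_2\ge0\qquad\text{and}\qquad\beta u_2=1-\alpha u_1\ge0.
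\]
Thus $\alpha$ and $\beta$ are nonnegative and not both zero. Both coordinates of $\vv$ are positive, so $f(\vv)>0$, contrary to \eqref{eq:negative}.

\medskip
\noindent Case II: $u_2=0$ or $v_2=0$.
\medskip

Let $V$ be the line $z_1=1$. If $\x+\K$ touches $\K$ and $x_1=1$, then these two domains lie on opposite sides of $V$ and have a common point on $V$. Every line separating them supports $\K$ at that point. By smoothness,
\begin{equation}\label{eq:unique}
\text{if $\x+\K$ touches $\K$ and $x_1=1$, then $V$ is the only line separating $\K$ from $\x+\K$.}
\end{equation}

Write $\{\uu,\vv\}=\{\lambda\e_1,\w\}$ with $0<\lambda\le1$, and write $\e_1=\p-\q$ with $\p,\q\in\K$. If $\lambda<1$, then for $\z\in\inter\K$ the points $(1-\lambda)\z+\lambda\p$ and $(1-\lambda)\z+\lambda\q$ lie in $\inter\K$ and differ by $\lambda\e_1$. So $\K$ and $\lambda\e_1+\K$ would have a common interior point. Hence $\lambda=1$.

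By \eqref{eq:unique} for $\x=\e_1$ and total separability, $V$ misses the interior of $\w+\K$. This interior projects onto the interval $(w_1,w_1+1)$ of the first axis, and $0<w_1\le1$, so $w_1=1$. We have shown that $u_1=v_1=1$. Now \eqref{eq:unique} for $\x=\uu$ gives $L=V$. This is impossible, since $\uu+\K$ and $\vv+\K$ lie on the same side of $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (A)]
Put $\K$ in standard position. There are four quadrants, so Lemma \ref{quadrant} gives $\Hsep(\K)\le4$. Remark \ref{grid} gives $\Hsep(\K)\ge4$.
\end{proof}

\section{Maximum separable contact numbers}\label{sec:contact}

Harary and Harborth \cite{HH} showed that the largest number of adjacent pairs among $n$ points of $\Z^2$ is $\lfloor2n-2\sqrt n\rfloor$. A well-known proof of the upper bound observes that $n$ is at most the number of occupied rows times the number of occupied columns. We apply this count with monotone paths in place of rows and columns.

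Two related ideas have appeared in Euclidean settings. Bodlaender and Tel \cite{BT} showed that a plane straight-line graph whose angles are all at least $\pi/2$ can be redrawn with all angles multiples of $\pi/2$. Friedrich and Kreutz \cite{FK} avoided Harborth's induction in a crystallization problem by decomposing a bond graph into nearly straight paths.

\begin{lemma}\label{paths}
Let $G$ be a graph whose vertices are $n$ distinct points of $\E^2$. Suppose that every vertex $\x$ has at most one neighbour in $\x+Q$, for each quadrant $Q$. Then $G$ has at most $2n-2\sqrt n$ edges.
\end{lemma}

\begin{proof}
Colour the edge $\x\y$ red if $\y-\x\in Q_1\cup(-Q_1)$, and blue if $\y-\x\in Q_2\cup(-Q_2)$. Direct each red edge so that its vector lies in $Q_1$. By the hypothesis for $Q_1$ and $-Q_1$, at most one red edge leaves each vertex and at most one enters it. A nonempty sum of vectors of $Q_1$ lies in $Q_1$ and is therefore nonzero, so there is no directed red cycle.

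Consequently, the red edges split the vertex set into disjoint directed paths, say $r$ of them, where a vertex with no red edge counts as a path. There are exactly $n-r$ red edges, and two distinct vertices of one red path differ by a vector in $Q_1\cup(-Q_1)$. In the same way, the blue edges split the vertex set into $b$ paths. There are exactly $n-b$ blue edges, and two distinct vertices of one blue path differ by a vector in $Q_2\cup(-Q_2)$.

Since the quadrants are disjoint, a red path and a blue path have at most one common vertex. Every vertex lies on a path of each colour, so $n\le rb$. The number of edges of $G$ is therefore
\[
(n-r)+(n-b)\le 2n-2\sqrt{rb}\le 2n-2\sqrt n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (B)]
Put $\K$ in standard position. For the lower bound, let $s=\lceil2\sqrt n\rceil$, $k=\lfloor s/2\rfloor$ and $\ell=\lceil s/2\rceil$. Then $k\ell=\lfloor s^2/4\rfloor\ge n$, so we may take the first $n$ points, row by row, of a $k\times\ell$ array in $\Z^2$. In each occupied row or column the chosen points are consecutive, so the number of adjacent pairs in it is one less than the number of points. By Remark \ref{grid}, the corresponding translates of $\K$ form a totally separable packing with contact number at least
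\[
(n-k)+(n-\ell)=2n-s=\lfloor2n-2\sqrt n\rfloor.
\]

For the upper bound, take any totally separable packing of $n$ translates of $\K$, and represent each member $\x+\K$ by the point $\x$. By Lemma \ref{quadrant}, applied after translating the packing by $-\x$, the contact graph satisfies the hypothesis of Lemma \ref{paths} at every vertex $\x$. Its number of edges is thus an integer not exceeding $2n-2\sqrt n$.
\end{proof}

\begin{remark}
Bezdek \cite{Be} calls a packing {\em locally separable} if each member, together with the members touching it, forms a totally separable packing, and he describes the extremal packings of congruent circular disks in this class. Lemma \ref{quadrant} involves only one member and two of its neighbours. Hence both parts of Theorem \ref{main} hold, with the same proof, for locally separable packings of translates of any smooth convex domain.
\end{remark}

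\end{document}
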